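\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ang}[2]{#1\langle #2\rangle}
\newcommand{\Gin}{G^{\mathrm{in}}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\rename}{\mathsf{rename}}
\newcommand{\union}{\mathsf{union}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Cuts of bounded rank preserve polynomial $\chi$-boundedness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy and Pilipczuk proved that gluing graphs from a hereditary, polynomially $\chi$-bounded class along cuts of bounded rank gives a polynomially $\chi$-bounded class. We give a short proof from first principles. If the pieces satisfy $\chi\leq\omega^A$ and the cuts have rank at most $r$, it yields $\chi\leq \omega^{A+2r+3}$. For graphs of cliquewidth at most $k$ it yields $\chi\leq\omega^{2k+1}$, and we show that this exponent is optimal up to a constant factor.
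\end{abstract}

\section{Introduction}

\paragraph*{$\chi$-boundedness.}
Following Gy\'arf\'as~\cite{Gyarfas}, we call a graph class \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is at most some function of their clique number $\omega$, and \emph{polynomially $\chi$-bounded} if a polynomial will do. The second property is strictly stronger, even for hereditary classes~\cite{BDW}, so it is natural to ask which graph operations preserve it. Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} showed that substitution does: a bound $\omega^A$ for a hereditary class gives the bound $\omega^{3A+11}$ for its closure. Bourneuf and Thomass\'e~\cite{BT} later lowered the exponent to $2A+3$.

\paragraph*{Cliquewidth.}
Graphs of bounded cliquewidth, or equivalently of bounded rankwidth~\cite{OS}, are those that can be broken down to single vertices along a binary tree of cuts of bounded rank. Dvo\v{r}\'ak and Kr\'al'~\cite{DK} proved that they are $\chi$-bounded, and more generally that $\chi$-boundedness survives gluing along cuts of bounded rank. Bonamy and Pilipczuk~\cite{BP} proved both statements for polynomial $\chi$-boundedness.

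The proof in~\cite{BP} starts from Colcombet's deterministic version of Simon's factorization theorem~\cite{Colcombet}. From it one derives a factorization theorem for trees, then a hierarchy of graph classes, and at every level of the hierarchy one applies the substitution theorem of~\cite{CPST}. For cliquewidth $k$, the resulting polynomial has degree $2^{2^{O(k\log k)}}$, against a lower bound of $\Omega(\log k)$~\cite{BP}; see also~\cite{NORS}. The cliquewidth case also follows from the theorem of Bourneuf and Thomass\'e~\cite{BT} on twin-width, whose proof uses mixed minors, the Marcus--Tardos theorem, and again the substitution theorem.

\paragraph*{Our results.}
We reprove the theorem of Bonamy and Pilipczuk in full generality and without any of these tools. For cliquewidth, the argument gives the following.

\begin{theorem}\label{thm:cw}
Let $G$ be a graph of cliquewidth at most $k$, or of rankwidth at most $k$. Then the edges of $G$ can be partitioned into $2k+1$ comparability graphs. Consequently, $\chi(G)\leq \omega(G)^{2k+1}$.
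\end{theorem}

The general result, for pieces taken from any hereditary polynomially $\chi$-bounded class, is Theorem~\ref{thm:main} in Section~\ref{sec:prelims}. In Section~\ref{sec:asymptotics} we show that for cliquewidth $k\geq 2$ the degree has to be at least $\lfloor k/2\rfloor$. So the optimal degree is $\Theta(k)$, which closes the gap left in~\cite{BP} up to a constant factor.

\paragraph*{Our techniques.}
For an edge $uv$, consider the lowest subtree of the decomposition that contains both $u$ and $v$. We call the edge \emph{outer} if some vertex outside this subtree is adjacent to exactly one of $u$ and $v$, and \emph{inner} otherwise. The proof consists of two observations.
\begin{itemize}
\item If all cuts have rank at most $r$, then the outer edges split into $2r$ comparability graphs, whatever the pieces are. To see this, we charge an outer edge to the \emph{first} vertex that distinguishes its endpoints. At most $r$ vertices are charged at any one cut, so $2r$ names suffice to tell them apart.
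\item The inner edges form a graph built from the pieces by substitution. We color it by a direct induction, which also lowers the exponent in the substitution theorem to $A+3$.
\end{itemize}

Several ingredients have precedents. Recycling a bounded palette from the root downwards is how Dvo\v{r}\'ak and Kr\'al'~\cite{DK} color vertices. Ne\v{s}et\v{r}il et al.~\cite{NORS} follow a basis of the cut along a linear decomposition and color its elements according to their lifetimes. Splitting the edges to expose substitutions is a step in both~\cite{BP} and~\cite{BT}, and partitions into comparability graphs are used to color tournaments in~\cite{tournaments}. Lemma~\ref{lem:subst} follows the plan of~\cite{CPST}, with harmonic thresholds in place of geometric ones; this choice removes almost all of the calculation. The main new step is Lemma~\ref{lem:outer}.

\section{Preliminaries}\label{sec:prelims}

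\paragraph*{Graph terminology.}
Graphs are finite and simple, and $[p]$ stands for $\{1,\ldots,p\}$. A class is \emph{hereditary} if it contains all induced subgraphs of its members. To \emph{substitute} disjoint non-empty graphs $G_u$ for the vertices $u$ of a graph $H$ is to take their union and add all edges between $G_u$ and $G_{u'}$ for every $uu'\in E(H)$. A \emph{comparability graph} is a graph with a \emph{transitive} orientation, that is, one where $u\to v\to w$ implies $u\to w$.

We use two standard facts. First, every comparability graph satisfies $\chi\leq\omega$~\cite{Mirsky}. Indeed, a transitive orientation is acyclic and its directed paths span cliques, so we may color $v$ with the largest number of vertices on a directed path ending at $v$. Second, if $G$ is the union of spanning subgraphs $G_1,\ldots,G_m$, then coloring each vertex with the tuple of its $m$ colors gives
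\begin{equation}\label{eq:product}
\chi(G)\leq \chi(G_1)\cdots\chi(G_m).
\end{equation}

\paragraph*{Decompositions.}
We keep the notation of~\cite{BP}. A \emph{decomposition} of a graph $G=(V,E)$ is a pair $(T,\eta)$, where $T$ is a rooted tree and $\eta\colon V\to V(T)$ is any map. Each node of $T$ counts as its own ancestor and descendant. For $u,v\in V$, let $\eta(uv)$ be the lowest common ancestor of $\eta(u)$ and $\eta(v)$. For a node $x$, let $\ang{V}{x}$ be the set of vertices mapped to descendants of $x$. The \emph{piece} $\ang{G}{x}$ is the graph on $\ang{V}{x}$ formed by the edges $uv\in E$ with $\eta(uv)=x$.

Let $M_x$ be the adjacency matrix over $\mathbb{F}_2$ with rows indexed by $\ang{V}{x}$ and columns by $V\setminus\ang{V}{x}$. For $u,v\in\ang{V}{x}$, write $u\sim_x v$ if their rows are equal, that is, if $u$ and $v$ have the same neighbors outside $\ang{V}{x}$. Clearly,
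\begin{equation}\label{eq:mono}
u\sim_y v\quad\text{implies}\quad u\sim_x v\quad\text{for every ancestor $x$ of $y$.}
\end{equation}

\begin{definition}
The \emph{rank} of $(T,\eta)$ is the maximum rank of a matrix $M_x$, and its \emph{diversity} is the maximum number of classes of a relation $\sim_x$. The decomposition is \emph{$\Cc$-governed} if all its pieces belong to the class $\Cc$. It is \emph{binary} if every node has at most two children and $\eta$ maps the vertices to distinct leaves.
\end{definition}

The rank of a matrix is at most its number of distinct rows, so the rank of a decomposition is at most its diversity.

\paragraph*{Cliquewidth.}
A \emph{$k$-expression} builds a graph from single vertices with labels in $[k]$ using three operations: the disjoint $\union$; $\join_{i,j}$, which makes all vertices of label $i$ adjacent to all vertices of label $j\neq i$; and $\rename_{i\to j}$, which turns label $i$ into $j$. A graph has \emph{cliquewidth} at most $k$ if some $k$-expression builds it. It has \emph{rankwidth} at most $k$ if it has a binary decomposition of rank at most $k$; this is the definition of~\cite{OS} with the tree rooted.

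Two vertices that share a label at a node $x$ of the syntax tree of a $k$-expression are treated alike by all later operations, so they are $\sim_x$-equivalent. Hence the syntax tree is a binary decomposition of diversity at most $k$, and rankwidth is at most cliquewidth.

\paragraph*{Statement of the results.}
We can now state the general theorem.

\begin{theorem}\label{thm:main}
Let $\Cc$ be a hereditary class and let $A$ be a positive integer such that $\chi(H)\leq\omega(H)^A$ for all $H\in\Cc$. If $G$ has a $\Cc$-governed decomposition of rank at most $r$, then
\[\chi(G)\leq\omega(G)^{A+2r+3}.\]
\end{theorem}

Every polynomially $\chi$-bounded class admits such an $A$: for $\omega\leq 1$ we have $\chi=\omega$, and for $\omega\geq2$ any polynomial is bounded by a fixed power of $\omega$. As rank is at most diversity, Theorem~\ref{thm:main} contains the main theorem of~\cite{BP}: if $\Cc$ is hereditary and polynomially $\chi$-bounded, then for each $k\in\N$ the graphs with a $\Cc$-governed decomposition of diversity at most $k$ form a polynomially $\chi$-bounded class.

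Throughout Sections~\ref{sec:outer} and~\ref{sec:inner}, we fix a non-empty graph $G=(V,E)$ and a decomposition $(T,\eta)$ of $G$ of rank at most $r$.

\section{Splitting the edge set}\label{sec:outer}

\begin{definition}
An edge $uv$ is \emph{inner} if $u\sim_{\eta(uv)}v$, and \emph{outer} otherwise. The spanning subgraph of $G$ formed by the inner edges is denoted by $\Gin$.
\end{definition}

We will repeatedly replace an endpoint of an edge by an equivalent vertex, as follows.

\begin{lemma}\label{lem:replace}
Let $uv$ be an edge with $\eta(uv)=x$, and suppose that $v\sim_y w$ for a child $y$ of $x$. Then $uw$ is an edge, $\eta(uw)=x$, and $v\sim_x w$.
\end{lemma}
\begin{proof}
Since $v\in\ang{V}{y}$ and $\eta(uv)=x$, we have $u\in\ang{V}{x}\setminus\ang{V}{y}$. This gives the first two assertions, and the third is~\eqref{eq:mono}.
\end{proof}

The next lemma is the heart of the proof. It assumes nothing about the pieces.

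\begin{lemma}\label{lem:outer}
The outer edges can be partitioned into $2r$ comparability graphs.
\end{lemma}
\begin{proof}
For every node $x$ we arrange the vertices of $V\setminus\ang{V}{x}$ in a list $L_x$. The list of the root is empty. For a child $y$ of $x$, the list $L_y$ is $L_x$ followed by the vertices of $\ang{V}{x}\setminus\ang{V}{y}$ in any order.

Say that $x$ \emph{separates} two vertices $u,v$ if $u,v\in\ang{V}{x}$ and $u\not\sim_x v$. In this case their \emph{witness} at $x$ is the first vertex of $L_x$ adjacent to exactly one of them. Let $W_x$ be the set of witnesses at $x$ of all pairs that $x$ separates.

\begin{claim}\label{cl:few}
For every node $x$ we have $|W_x|\leq r$.
\end{claim}
\begin{proof}
Order the columns of $M_x$ as in $L_x$. If $s$ is the witness of $u,v$, then the sum of the rows of $u$ and $v$ has its first non-zero entry in column $s$. Choosing one such sum for each $s\in W_x$ gives $|W_x|$ linearly independent vectors in the row space of $M_x$.
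\end{proof}

Next, we define injections $c_x\colon W_x\to[2r]$ from the root downwards. At the root, $W_x$ is empty. For a child $y$ of $x$, let $c_y$ agree with $c_x$ on $W_x\cap W_y$, and let it map the other elements of $W_y$ to distinct values not used by $c_x$. Claim~\ref{cl:few} guarantees that there are enough such values. Thus, whenever $y$ is a child of $x$,
\begin{equation}\label{eq:names}
c_x(s)=c_y(t)\iff s=t\qquad\text{for all } s\in W_x \text{ and } t\in W_y.
\end{equation}

Let $uv$ be an outer edge. Take any node $x$ that separates $u$ and $v$, for instance $\eta(uv)$, and let $s$ be their witness at $x$. Give $uv$ the \emph{type} $c_x(s)$, and orient it towards the endpoint that is adjacent to $s$.

Neither $s$ nor the type depends on the choice of $x$. Indeed, if $x\neq\eta(uv)$, then $u,v\in\ang{V}{y}$ for a child $y$ of $x$. Since $L_x$ is a prefix of $L_y$, the node $y$ separates $u$ and $v$ with the same witness $s$, and $c_y(s)=c_x(s)$. Repeating this step brings us to $\eta(uv)$.

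It remains to check that the edges of each type are oriented transitively.

\begin{claim}
If $u\to v$ and $v\to w$ are outer edges of the same type, then $u\to w$ is an outer edge of that type.
\end{claim}
\begin{proof}
Let $s$ be the witness of $u,v$ and $t$ the witness of $v,w$. Then $v$ is adjacent to $s$ and not to $t$, so $s\neq t$. Let $x=\eta(uv)$ and $x'=\eta(vw)$. We have $x\neq x'$, because $c_x$ is injective and the two types are equal. Both nodes are ancestors of $\eta(v)$, so one of them is a proper ancestor of the other.

Suppose that $x$ is a proper ancestor of $x'$, and let $y$ be the child of $x$ on the path to $x'$. Then $v,w\in\ang{V}{y}$. If $y$ separated $v$ and $w$, then $t\in W_y$ and the common type would be $c_x(s)=c_y(t)$, contradicting~\eqref{eq:names}. Hence $v\sim_y w$. By Lemma~\ref{lem:replace}, $uw$ is an edge with $\eta(uw)=x$, and $w$ has the same neighbors in $L_x$ as $v$. So $uw$ is outer, its witness is $s$, its type is $c_x(s)$, and it is oriented towards $w$.

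If $x'$ is a proper ancestor of $x$, the same argument gives $u\sim_y v$ for a child $y$ of $x'$. Then $u$ replaces $v$ in the edge $v\to w$, and the conclusion is the same.
\end{proof}

Thus the edges of each of the $2r$ types form a comparability graph.
\end{proof}

\section{Treating inner edges}\label{sec:inner}

\subsection{Binary decompositions}

This case is needed only for Theorem~\ref{thm:cw}.

\begin{lemma}\label{lem:binary}
If $(T,\eta)$ is binary, then $\Gin$ is a comparability graph.
\end{lemma}
\begin{proof}
At each node with two children, call one child left and the other right. An inner edge $uv$ has one endpoint below each child of $\eta(uv)$; orient it from left to right. Suppose that $u\to v\to w$, and let $x=\eta(uv)$ and $x'=\eta(vw)$. These ancestors of $\eta(v)$ are distinct, since $v$ is on the right at $x$ and on the left at $x'$. By symmetry, assume that $x$ is a proper ancestor of $x'$. Then the right child $y$ of $x$ is an ancestor of $x'$, and $v\sim_{x'}w$ gives $v\sim_y w$ by~\eqref{eq:mono}. By Lemma~\ref{lem:replace}, $uw$ is an edge with $\eta(uw)=x$ and $u\sim_x v\sim_x w$. Hence $uw$ is inner and $u\to w$.
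\end{proof}

\subsection{Governed decompositions}

Let $\Cc$ and $A$ be as in Theorem~\ref{thm:main}. We first show that the bound $\omega^{A+3}$ is preserved by substitution into a graph from $\Cc$.

\begin{lemma}\label{lem:subst}
Let $F$ be obtained from a graph $H\in\Cc$ by substituting graphs $F_u$ for its vertices $u$. If $\chi(F_u)\leq\omega(F_u)^{A+3}$ for every $u$, then $\chi(F)\leq\omega(F)^{A+3}$.
\end{lemma}
\begin{proof}
Write $\omega=\omega(F)$ and $N=\omega^{A+3}$. Partition $V(H)$ into the sets
\[U_j=\Bigl\{u\ \colon\ \frac{\omega}{j+1}<\omega(F_u)\leq\frac{\omega}{j}\Bigr\},\qquad j=1,2,\ldots\]
A clique on $j+1$ vertices of $U_j$ would give a clique on more than $\omega$ vertices of $F$. Hence $\omega(H[U_j])\leq j$, and so $\chi(H[U_j])\leq j^A$. In particular, $U_1$ is independent.

For $j\geq2$, let $F^j$ be the subgraph of $F$ induced by the union of the graphs $F_u$ with $u\in U_j$. Color a vertex of $F_u$ with the pair consisting of the color of $u$ in $H[U_j]$ and its own color in $F_u$. Since $j^2\geq j+1$, this gives
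\[\chi(F^j)\leq j^A\Bigl(\frac{\omega}{j}\Bigr)^{A+3}=\frac{N}{j^3}\leq\frac{N}{j}-\frac{N}{j+1}.\]
A half-open interval of length $\ell$ contains at least $\lfloor\ell\rfloor$ integers, so we may color $F^j$ properly with the integers in
\[I_j=\Bigl(N-\frac{N}{j},\ N-\frac{N}{j+1}\Bigr].\]
For each $u\in U_1$, color $F_u$ properly with the integers $1,\ldots,\omega(F_u)^{A+3}$. All the colors used belong to $[N]$.

The intervals $I_j$ are disjoint and $U_1$ is independent. So a conflict could arise only between $F_u$ and $F_{u'}$, where $u\in U_1$ is adjacent to $u'\in U_j$ and $j\geq2$. But then $\omega(F_u)\leq\omega-\omega(F_{u'})<\frac{j}{j+1}\,\omega$, so every color on $F_u$ is at most
\[\Bigl(\frac{j}{j+1}\Bigr)^{A+3}N\leq\Bigl(\frac{j}{j+1}\Bigr)^{2}N\leq N-\frac{N}{j},\]
where the last inequality is again equivalent to $j^2\geq j+1$. No such color lies in $I_j$.
\end{proof}

\begin{lemma}\label{lem:inner}
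If $(T,\eta)$ is $\Cc$-governed, then $\chi(\Gin)\leq\omega(\Gin)^{A+3}$.
\end{lemma}
\begin{proof}
We prove, from the leaves upwards, that $\chi(\Gin[X])\leq\omega(\Gin[X])^{A+3}$ for every node $x$ and every class $X$ of $\sim_x$. At the root the only class is $V$, so this suffices.

By~\eqref{eq:mono}, the set $X$ is partitioned into \emph{blocks} of two kinds: singletons $\{v\}$ with $\eta(v)=x$, and classes of $\sim_y$ for children $y$ of $x$. For every block $B$, the graph $\Gin[B]$ satisfies the bound, either trivially or by induction.

Between different blocks, $\Gin$ and $\ang{G}{x}$ have the same edges. Indeed, let $uv\in E$ join two blocks. If $\eta(uv)=x$, then $uv$ belongs to both graphs, because $u\sim_x v$. Otherwise some child $y$ of $x$ has $u,v\in\ang{V}{y}$ and $u\not\sim_y v$. Then $uv$ is outer by~\eqref{eq:mono}, so it belongs to neither graph.

By Lemma~\ref{lem:replace}, any two blocks are joined in $\ang{G}{x}$ by all possible edges or by none. Hence $\Gin[X]$ is obtained by substituting the graphs $\Gin[B]$ into the subgraph of $\ang{G}{x}$ induced by one vertex from each block. This subgraph belongs to $\Cc$, so Lemma~\ref{lem:subst} applies.
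\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorems~\ref{thm:cw} and~\ref{thm:main}]
By Lemma~\ref{lem:outer}, $G$ is the edge-disjoint union of $\Gin$ and $2r$ comparability graphs. All of them are subgraphs of $G$, so their clique numbers are at most $\omega(G)$, and~\eqref{eq:product} gives
\[\chi(G)\leq\chi(\Gin)\cdot\omega(G)^{2r}.\]
Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:inner}. For Theorem~\ref{thm:cw}, take a binary decomposition of rank at most $r=k$ and apply Lemma~\ref{lem:binary}.
\end{proof}

\section{Conclusions}

\subsection{Discussion of the asymptotics}\label{sec:asymptotics}

The bound $\omega^m$ is tight for arbitrary unions of $m$ comparability graphs~\cite{union}. This does not by itself say anything about cliquewidth, so we give a separate construction. It forces an independent set with many colors, as in Zykov's graphs~\cite{Zykov} and their tree-like variant from~\cite{twincut}.

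\begin{lemma}\label{lem:lower}
For all positive integers $d$ and $t$, there is a graph of cliquewidth at most $2d$, clique number at most $t$, and chromatic number at least $\binom{t+d-1}{d}$.
\end{lemma}
\begin{proof}
If $d=1$ or $t=1$, take $K_t$. Otherwise, let $F$ and $H$ be the graphs given by induction for $(d-1,t)$ and $(d,t-1)$, respectively, and let $q=\chi(F)$. Let $J_0$ be $H$ with all vertices \emph{marked}. To form $J_{i+1}$, take an unmarked copy of $F$, called the \emph{top copy}. For each of its vertices $v$, add a private copy of $J_i$ and join $v$ to all marked vertices of that copy. We show that $J_q$ is as required.

The unmarked vertices induce disjoint copies of $F$, and the marked ones induce disjoint copies of $H$. The unmarked neighbors of a marked vertex lie in different copies of $F$. Hence $\omega(J_q)\leq\max(\omega(F),\omega(H)+1)\leq t$.

Consider a proper coloring of $J_q$. Pick a vertex $v_1$ of the top copy, move to its private copy of $J_{q-1}$, pick a vertex $v_2$ of the top copy there, and so on. Every copy of $F$ carries at least $q$ colors, so $v_1,\ldots,v_q$ can be chosen with distinct colors. We end in a copy of $H$ that is fully adjacent to all of them. Therefore
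\[\chi(J_q)\geq\chi(F)+\chi(H)\geq\binom{t+d-2}{d-1}+\binom{t+d-2}{d}=\binom{t+d-1}{d}.\]

Finally, we build each $J_i$ by a $2d$-expression that leaves the marked vertices with label $a=2d-1$ and the unmarked ones with label $b=2d$. For $J_0$, build $H$ and rename all labels to $a$. Given such an expression $\sigma$ for $J_i$, take a $(2d-2)$-expression for $F$ and replace each leaf $v$, of label $\ell$ say, by $\join_{\ell,a}(\union(v,\sigma))$. The original operations involve neither $a$ nor $b$, so they create exactly the edges of $F$. Renaming the labels in $[2d-2]$ to $b$ gives the expression for $J_{i+1}$.
\end{proof}

As a function of $t$, the binomial coefficient is a polynomial of degree $d$. Hence, for $k\geq 2$, the least degree of a $\chi$-bounding polynomial for graphs of cliquewidth at most $k$ lies between $\lfloor k/2\rfloor$ and $2k+1$. We do not know the right constant.

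\subsection{$1$-joins}

Let $\Cc$ and $A$ be as in Theorem~\ref{thm:main}. Closing $\Cc$ under adding isolated vertices and blowing up vertices into independent sets keeps it hereditary and keeps the bound $\chi\leq\omega^A$. Every graph built from $\Cc$ by repeated $1$-joins has a decomposition of rank at most $1$ governed by this larger class~\cite[proof of Theorem~3]{DK}. Theorem~\ref{thm:main} therefore gives $\chi\leq\omega^{A+5}$ for all such graphs. Their polynomial $\chi$-boundedness was first proved by Kim, Kwon, Oum, and Sivaraman~\cite{KKOS}.

\end{document}
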